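# Sharp bounds on stochastic rounding errors in the numerical solution of the heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic rounding (SR) keeps low-precision timestepping accurate where round-to-nearest stagnates. For the heat equation with unit roundoff $u$, mesh size $h$ and $\Delta t\propto h^2$, Croci and Giles bounded the leading part of the root mean square SR error by $O(u\Delta t^{-1/4})$ in 1D and $O(u|\log\Delta t|^{1/2})$ in 2D. Both bounds diverge as the mesh is refined.

We show that for positivity-preserving Runge–Kutta methods the error itself does not diverge, and we find its exact worst-case order for all $u$ and $h$. It is $\min(uh^{-1/2},u^{1/2})$ in 1D, $u\,(\log(1/h)/(1+\log_+(u/h)))^{1/2}$ in 2D, and $u$ in 3D. For explicit methods the bounds account for every floating-point operation, and nothing is assumed about the computed solution. No stable Runge–Kutta method has a smaller worst-case error. Positivity cannot be dropped: we construct a stable method whose 1D error keeps growing like $u\Delta t^{-1/4}$ far beyond $u^{1/2}$. The upper bounds rest on an $O(u^{1/2})$ estimate that holds for every averaging iteration.

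## 1 Introduction

In low precision, the increment of a timestepping scheme is often smaller than the spacing of the floating-point numbers. Round-to-nearest then discards it, while stochastic rounding retains it in expectation. This has made SR attractive for differential equations; see the surveys [6, 10].

The reference result for parabolic problems is due to Croci and Giles [7]. They studied Runge–Kutta (RK) finite difference schemes for the heat equation in $d\le3$ dimensions. They bounded the error caused by rounding the sum of the solution and its increment by $O(u\Delta t^{-1/4})$, $O(u|\log\Delta t|^{1/2})$ and $O(u)$ for $d=1,2,3$. These are root mean square $L^2$ bounds, and their infinity norm bounds carry a further factor $|\log\Delta t|^{1/2}$. Their analysis assumes that the computed solution stays bounded, and it treats the errors in the increment by a worst-case argument. Sharpness is supported by experiments, with a possibly slower growth noted in 1D. Later work includes variance bounds [11], martingale constructions for sum-product algorithms [8], and the use of a wider stored state [2]. We know of no improvement of the rates in [7].

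Those rates arise from giving every rounding error a variance of order $u^2$. However, SR has small variance when the increment is small, as is well known in machine learning [14]. If $h\ll u$, a smooth function is stored as a staircase with long flat pieces, on which the increment almost vanishes. The difficulty is that SR also creates new steps, and one must show that these do not multiply.

Our contributions are the following.

- For every iteration $U^{n+1}=PU^n+b^n$ with $P$ a stochastic matrix, the SR error in each component is $O(u^{1/2})$, with Gaussian-type tails. The constant does not depend on the size of $P$ or on the number of steps (Theorem 4.2).
- For positive RK methods we determine the order of the $L^2$ error for all $u$ and $h$ (Theorem 4.1). It stays bounded as $\Delta t\to0$. The matching lower bound holds for every stable RK method.
- For explicit methods, the errors made in computing the increment are included. This settles a question left open in [7].
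- In 1D we obtain the same sharp order in the infinity norm, with no logarithmic factor, unless $h$ is exponentially small in $u^{-1/3}$ (Theorem 4.3).
- Without positivity, the $O(u^{1/2})$ bound is false (Theorem 5.1).

Two ideas come from other areas. Minimality of random rounding in the convex order is a basic fact of dual quantization [13, 16]. Our pair functional is modelled on the duality between the voter model and coalescing random walks [12], and the logarithm in 2D is the one familiar from that model [5]. Averaging with randomly quantized states has also been studied in distributed consensus [1, 3].

Section 2 fixes notation. Section 3 treats a single timestep, Section 4 proves the global upper bounds, and Section 5 proves the lower bounds. We conclude in Section 6.

## 2 Preliminaries

### 2.1 Stochastic rounding and the convex order

Let $u$ be a negative power of two and $F=\{m2^e:m,e\in\mathbb Z,\ |m|<1/u\}$. As in [7], underflow and overflow are ignored. If $x\notin F$ lies between adjacent elements $a<b$ of $F$, then $\mathrm{sr}(x)$ equals $b$ with probability $(x-a)/(b-a)$, and equals $a$ otherwise. Elements of $F$ are unchanged. Different roundings use independent random numbers.

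Since $b-a\le2u|x|$ and the variance is $(x-a)(b-x)$,
$$|\mathrm{sr}(x)-x|\le2u|x|,\qquad \operatorname{Var}\mathrm{sr}(x)\le2u|x|\operatorname{dist}(x,F).\tag{2.1}$$
Rounding $x$ and $x'$ with the same random number preserves their order. Under this coupling,
$$\mathbb E|\mathrm{sr}(x)-\mathrm{sr}(x')|=|x-x'|.\tag{2.2}$$

For bounded random variables, write $Y\preceq Z$ if $\mathbb E\varphi(Y)\le\mathbb E\varphi(Z)$ for all convex $\varphi$. Equivalently, the means agree and $\mathbb E(Y-k)_+\le\mathbb E(Z-k)_+$ for all $k$.

**Lemma 2.1.** (a) If $Y\preceq Z$, then $\mathrm{sr}(Y)\preceq\mathrm{sr}(Z)$.

(b) Let $x=\mathbb EZ$ and $\alpha=\mathbb E|Z-x|$. If $\mathbb E\zeta=0$ and $|\zeta|\le\alpha/2$, then $x+\zeta\preceq Z$.

*Proof.* The function $x\mapsto\mathbb E\varphi(\mathrm{sr}(x))$ is the piecewise linear interpolant of $\varphi$ on $F$. It is convex if $\varphi$ is, which gives (a). For $t\ge0$ we have $\mathbb E(Z-x-t)_+\ge(\alpha/2-t)_+\ge\mathbb E(\zeta-t)_+$. The same holds for the lower tails, which gives (b). ∎

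We also use the bounded differences inequality [15]. If $\Phi$ is a function of independent variables, and changing the $l$-th one changes $\Phi$ by at most $c_l$, then $\mathbb Ee^{\Phi-\mathbb E\Phi}\le\exp(\frac18\sum_lc_l^2)$.

### 2.2 Discretization of the heat equation

Consider $\partial_t\mathfrak u-\Delta\mathfrak u=f$ on $(0,1)^d$, $d\le3$, with time-independent Dirichlet data and Lipschitz initial data $\mathfrak u_0$. Put $h=1/K$, $\Delta t=\lambda h^2$ with $\lambda$ fixed, and $N=\lceil T/\Delta t\rceil$.

On the nodes $i\in\{0,\dots,K\}^d$, define $(LX)_i=\sum_{j\sim i}(X_j-X_i)$ in the interior and $(LX)_i=0$ on the boundary. Let $A$ be the interior block of $-h^{-2}L$. An RK method with stability function $S(z)=1+z\tilde S(z)$ gives
$$U^{n+1}=PU^n+b^n,\qquad P=S(\lambda L),\qquad b^n=\Delta t\sum_lQ_l(\lambda L)f(t_n+c_l\Delta t).\tag{2.3}$$
Here $\sum_lQ_l=\tilde S$, $U^0_i=\mathfrak u_0(ih)$, and $f$ is set to zero on the boundary. This is the scheme of [7] with the boundary nodes kept as unknowns. The rows of $P$ sum to one, and its interior block is $G=S(-\Delta tA)$. We assume that the boundary values lie in $F$.

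As in [7], the method is *stable* if $S$ and the $Q_l$ have no poles in $[-4d\lambda,0]$ and $|S|<1$ on $[-4d\lambda,0)$. This is assumed throughout.

Let $M$ bound $\|f\|_\infty$, the Lipschitz constant of $\mathfrak u_0$, and $\max_n\|U^n\|_\infty$. It involves only the exact scheme. Let $\beta$ be the vector equal to $C_0M\Delta t$ in the interior and to $0$ on the boundary. By Lemma 2.2(a) below, $C_0\ge1$ can be fixed so that $|b^n|\le\beta$.

The constants $c,C$, and those implied by $\lesssim$ and $\asymp$, depend only on $d$, $\lambda$, the method and its implementation. They depend on $T$ only where we say that $T$ is fixed. Both $u$ and $h$ are assumed to be below such a constant. We write $\|y\|_{L^2}=h^{d/2}\|y\|_2$, and for $r\ge1$ we set
$$a(r)=r\quad(d=1),\qquad a(r)=1+\log r\quad(d=2),\qquad a(r)=1\quad(d=3).$$
For $r<1$ we set $a(r)=1$. Thus $a(r)\asymp\sum_{0\le s\le r^2}(1+s)^{-d/2}$.

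**Lemma 2.2.** Let $q_s(j)=(G^{2s})_{jj}=\sum_i(G^s_{ij})^2$.

(a) If $R$ is a fixed rational function without poles in $[-4d\lambda,0]$, then $\|R(-\Delta tA)\|_\infty\lesssim1$.

(b) Both $q_s(j)$ and $|G^s_{ij}|$ are $\lesssim(1+s)^{-d/2}e^{-csh^2}$. Moreover, $(h^2AG^{2s})_{jj}\lesssim(1+s)^{-d/2-1}$ and $0\preceq I-G^{2m}\preceq Cmh^2A$, where $\preceq$ is here the order of symmetric matrices.

(c) If $j$ is at least $C_1(1+s)^{1/2}$ nodes from the boundary, then $q_s(j)\gtrsim(1+s)^{-d/2}$.

(d) $\|A^{1/2}(U^n-U^0)\|_{L^2}\lesssim M$.

(e) If $P\ge0$ entrywise, then $\|\sum_{s\ge0}P^s\beta\|_\infty\lesssim M$ and $\sum_jP^m_{ij}|j-i|^2\lesssim m$.

*Proof.* See Appendix A. ∎

## 3 Local rounding error analysis

### 3.1 Implementations

Let $X^n$ be the computed solution, with $X^0=\mathrm{sr}(U^0)$. We consider two implementations.

**(I) Exact increment.** For any RK method, $X^{n+1}=\mathrm{sr}(PX^n+b^n)$. This is the source of error analysed in [7, Section 4].

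**(II) Every operation rounded.** An explicit $\nu$-stage method is evaluated in delta form:
$$k_l=\lambda LX^n+\lambda L\sum_{l'<l}a_{ll'}k_{l'}+\Delta t\,f(t_n+c_l\Delta t),\qquad X^{n+1}=X^n+\sum_l\mathsf b_lk_l .$$
As recommended in [7], $LX^n$ is computed from first differences and $X^n$ is added last. Every sum, difference, and product or quotient by a constant is stochastically rounded. The constants and the values of $f$ are exact inputs.

In both cases
$$X_i^{n+1}=\mathrm{sr}\big((PX^n)_i+b_i^n+\zeta_i^n\big),\tag{3.1}$$
where $\zeta^n$ is the error in the increment. In (I), $\zeta^n=0$.

**Definition 3.1.** In (I), the method is *positive* if $P\ge0$ entrywise. In (II), it is *positive* if $S(z)=\sum_{k=0}^\nu\mathsf c_k(1+z/\varrho)^k$ with all $\mathsf c_k\ge0$, $\mathsf c_\nu>0$ and $\varrho>2d\lambda$.

Forward Euler and the classical RK2, RK3 and RK4 methods are positive in both senses when $\lambda<1/(2d)$, with $\varrho=1$. This includes the value of $\lambda$ in the main experiments of [7]. In (I), backward Euler is positive for all $\lambda$, and Crank–Nicolson is positive for $\lambda\le1/d$.

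Let $\mathbb E_n$ denote expectation given the computation up to $X^n$. When $P\ge0$, put
$$\alpha_i=\sum_jP_{ij}|X_j^n-(PX^n)_i|.$$
We use three properties of $\zeta^n$, with constants $D\ge1$ and $\kappa$.

- **(H1)** $\mathbb E_n\zeta^n=0$.
- **(H2)** There are independent variables $\omega_l$, independent of the past and of the final roundings in (3.1), such that each $\zeta_i^n$ is a function of $X^n$ and at most $D$ of them. Each $\omega_l$ affects at most $D$ nodes.
- **(H3)** $|\zeta_i^n|\le\kappa u(\alpha_i+\beta_i)$.

**Lemma 3.2.** Both implementations satisfy (H1) and (H2). In (II), let $B_i$ be the set of nodes reachable from $i$ in at most $\nu$ nearest-neighbour steps, stopping at the boundary. Then
$$|\zeta_i^n|\lesssim u\Big(\max_{j,k\in B_i}|X_j^n-X_k^n|+\beta_i\Big).\tag{3.2}$$
For positive methods, $P\ge0$ and (H3) holds.

*Proof.* Only (II) needs proof. All operations are linear, so $\zeta_i^n$ is a fixed linear combination of boundedly many individual rounding errors. Each has mean zero given the earlier ones (cf. [4]), which gives (H1). For (H2), let $\omega_l$ collect the random numbers used for the increment at node $l$.

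The inputs to these operations are values of $\Delta t\,f$ and first differences of $X^n$ within $B_i$. By induction, each intermediate result is bounded by a constant times the bracket in (3.2). Now (2.1) gives (3.2).

For a positive method, $I+\lambda L/\varrho$ is stochastic, with diagonal and nearest-neighbour entries bounded below in the interior rows. Hence $P\ge0$ and $P_{ij}\ge p>0$ on $B_i$, with $p$ independent of $h$. The maximum in (3.2) is then at most $2\alpha_i/p$. ∎

Define the local errors $\xi^n=X^{n+1}-PX^n-b^n$ and $\xi^{-1}=X^0-U^0$. Put $e_j^n=\mathbb E(\xi_j^n)^2$, with $e_j^n=0$ for $n<-1$. The global error is
$$E^n=X^n-U^n=\sum_{s=0}^nP^s\xi^{n-1-s}.$$
Local errors at different times are uncorrelated. At a given time, each $\xi_i^n$ is correlated with at most $D^2$ of the $\xi_j^n$. Therefore, for every positive semidefinite matrix $B$,
$$\mathbb E\langle B\xi^n,\xi^n\rangle\le D^2\sum_jB_{jj}e_j^n.\tag{3.3}$$

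### 3.2 One step of an averaging iteration

In this subsection $P$ is any stochastic matrix on a finite set, $\beta\ge0$ is any vector with $|b^n|\le\beta$, and (3.1) and (H1)–(H3) hold. Constants depend only on $\kappa$ and $D$.

Define
$$\psi(x,y)=\big|x|x|-y|y|\big|+(x-y)^2 .$$
This function vanishes on the diagonal. It is convex in each variable separately, because $x^2\pm x|x|$ are convex. It also satisfies
$$(|x|+|y|)|x-y|\le\psi(x,y)\le2(|x|+|y|)|x-y|.\tag{3.4}$$
For a probability row vector $\mu$, put
$$\Psi_\mu(X)=\sum_{i,j}\mu_i\mu_j\psi(X_i,X_j).$$
The next lemma shows that the variance created by rounding is paid for by a decrease of $\Psi$.

**Lemma 3.3.** Write $X=X^n$, $X'=X^{n+1}$, $R_i=(P|X|)_i+\beta_i$ and $w_i=(\alpha_i+\beta_i)R_i$.

(a) Both $(\zeta_i^n)^2$ and the variance of the final rounding given $\zeta^n$ are $\lesssim uw_i$. Hence $\mathbb E_n(\xi_i^n)^2\lesssim uw_i$.

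(b) For $p\in\{2,4\}$, $\ \mathbb E_n|X_i'|^p\le(P|X|^p)_i+C\beta_i\big((P|X|^{p-1})_i+\beta_i^{p-1}\big)$.

(c) For every probability vector $\mu$,
$$\mathbb E_n\Psi_\mu(X')+\frac12\sum_i\mu_i^2w_i\le\Psi_{\mu P}(X)+C\sum_{i,j}\mu_i\mu_j\beta_i(R_i+R_j).$$

*Proof.* All expectations are conditional on the past, and we drop the index $n$. Let $Y_i$ be the argument of $\mathrm{sr}$ in (3.1), and let $\delta_i=\kappa u(\alpha_i+\beta_i)$. Since $\alpha_i+\beta_i\le2R_i$, for small $u$ we have $\delta_i\le R_i$ and $|Y_i|\le2R_i$. Some $X_j\in F$ lies within $\alpha_i$ of $(PX)_i$, so $\operatorname{dist}(Y_i,F)\le2(\alpha_i+\beta_i)$. Now (2.1) gives (a).

*Comparison with a random neighbour.* Let $J$ be an independent index with law $P_{i\cdot}$.

- If $\beta_i\le\alpha_i$, then $|\zeta_i|\le\alpha_i/2$, and Lemma 2.1(b) gives $Y_i\preceq X_J+b_i$.
- Otherwise $|\zeta_i|\le\beta_i$, and Jensen's inequality gives $Y_i\preceq X_J+b_i+\zeta_i$.

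In either case Lemma 2.1(a) gives $X_i'\preceq Z_i:=\mathrm{sr}(X_J+b_i')$, with $|b_i'|\le2\beta_i$. Since $X_J\in F$, (2.1) and (2.2) yield
$$\mathbb E\big[|Z_i-X_J|\,\big|\,J\big]\le2\beta_i,\qquad|Z_i|\le2|X_J|+4\beta_i.\tag{3.5}$$
Part (b) follows from the mean value theorem.

*Independent pairs.* Let $\tilde X'$ be an independent copy of $X'$. By separate convexity we may replace $X_i'$ and $\tilde X_j'$ by independent copies of $Z_i$ and $Z_j$. The partial derivatives of $\psi$ are bounded by $6\max(|x|,|y|)$. So (3.5) gives
$$\mathbb E\psi(X_i',\tilde X_j')\le\sum_{k,l}P_{ik}P_{jl}\psi(X_k,X_l)+C(\beta_i+\beta_j)(R_i+R_j).\tag{3.6}$$

*Dependent pairs.* Let $i\ne j$. If $\zeta_i$ and $\zeta_j$ share no $\omega_l$, then $\mathbb E\psi(X_i',X_j')=\mathbb E\psi(X_i',\tilde X_j')$. Otherwise we compare the two summands of $\psi$ separately.

By (2.2), replacing $\zeta_i$ by $0$ changes the expectation of the first summand by at most $8R_i\delta_i$. This holds for both the dependent and the independent pair, and after the replacement the two pairs have the same law. The same is true with $j$ in place of $i$. For the second summand, the two expectations differ by $2|\operatorname{Cov}(\zeta_i,\zeta_j)|\le2\delta_i\delta_j$. Since $R_i\delta_i=\kappa uw_i$ and $\delta_i\le R_i$,
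$$|\mathbb E\psi(X_i',X_j')-\mathbb E\psi(X_i',\tilde X_j')|\le18\kappa u\sqrt{w_iw_j}.$$
With weights $\mu_i\mu_j$, these differences sum to at most $18\kappa uD^2\sum_i\mu_i^2w_i\le\frac16\sum_i\mu_i^2w_i$.

*The diagonal.* The diagonal terms of $\Psi_\mu(X')$ vanish, so we sum (3.6) over $i\ne j$ only. The main terms add up to
$$\Psi_{\mu P}(X)-\sum_i\mu_i^2\gamma_i,\qquad\gamma_i=\mathbb E\psi(X_J,X_{J'}),$$
where $J,J'$ are independent with law $P_{i\cdot}$.

It remains to bound $\gamma_i$ from below. Let $x=(PX)_i$, and consider the event that exactly one of $X_J,X_{J'}$ exceeds $x$. On this event $|X_J|+|X_{J'}|\ge|x|$, and the integral of $|X_J-X_{J'}|$ over it equals $\alpha_i$. So $\gamma_i\ge|x|\alpha_i$ by (3.4). Also $\gamma_i\ge2\operatorname{Var}X_J\ge2\alpha_i^2$. Hence
$$\alpha_i(P|X|)_i\le\alpha_i(|x|+\alpha_i)\le\tfrac32\gamma_i ,$$
and so $\gamma_i\ge\frac23w_i-2\beta_iR_i$. This proves (c). ∎

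## 4 Global rounding error analysis

Our main result is the following. Table 1 lists the rates for positive methods.

**Theorem 4.1.** Consider a stable RK method in implementation (I) or (II), and let $\sigma=\max_{n\le N}\mathbb E[\|E^n\|_{L^2}^2]^{1/2}$.

(a) If $u^2a(1/h)\le c$, then $\sigma\lesssim Mu\,a(1/h)^{1/2}$.

(b) If the method is positive, then with no relation between $u$ and $h$, and uniformly in $T$,
$$\sigma\lesssim Mu\left(\frac{a(1/h)}{a(u/h)}\right)^{1/2}.$$

(c) Fix $T$. For every $u$ and $h$ there are data with $M\lesssim1$ such that
$$\sigma\gtrsim u\left(\frac{a(1/h)}{a(u/h)}\right)^{1/2}.$$

| | Upper bound in [7] | Exact order, $h\ge u$ | Exact order, $h<u$ |
|---|---|---|---|
| 1D | $uh^{-1/2}$ | $uh^{-1/2}$ | $u^{1/2}$ |
| 2D | $u\sqrt{\log(1/h)}$ | $u\sqrt{\log(1/h)}$ | $u\sqrt{\dfrac{\log(1/h)}{1+\log(u/h)}}$ |
| 3D | $u$ | $u$ | $u$ |

*Table 1. Worst-case root mean square $L^2$ error for positive methods, with $h\asymp\Delta t^{1/2}$. In 2D the order peaks at $u\sqrt{\log(1/u)}$ near $h=u$, and is back to $u$ once $h\le u^2$.*

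Parts (a) and (b) are proved in Section 4.2, and part (c) in Section 5.1. Since $F$ is invariant under scaling by powers of two, we may normalize $M\asymp1$ in the upper bounds.

### 4.1 General averaging iterations

**Theorem 4.2.** In the setting of Section 3.2, let $P$ have $\mathcal I$ rows, let $X^0=\mathrm{sr}(U^0)$, and let $M_0\ge\|U^0\|_\infty+\|\sum_{s<N}P^s\beta\|_\infty$. For all nodes $x$ and all $n\le N$,
$$\mathbb E|E_x^n|^2\le CuM_0^2,\qquad\mathbb E|X_x^n|^4\le CM_0^4 .$$
For $0<t\le M_0$,
$$\mathbb P\Big(\max_{n\le N}\|E^n\|_\infty\ge t\Big)\le C\,\mathcal I\,(N+1)\exp\left(-\frac{ct^2}{uM_0^2}\right).$$
The constants, and the upper limit on $u$, depend only on $\kappa$ and $D$.

*Proof.* Normalize $M_0\asymp1$. The quantity $m_4=\max_{n,x}(\mathbb E|X_x^n|^4)^{1/4}$ is finite. Iterating Lemma 3.3(b) gives $m_4^4\le C+Cm_4^3$, so $m_4\lesssim1$. In particular $\mathbb ER_i\lesssim1$.

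*Mean square bound.* Fix $x$ and $n$, and let $\mu_s$ be row $x$ of $P^s$. Apply Lemma 3.3(c) with $\mu=\mu_s$ at step $n-1-s$, and sum over $s<m$. Since $\mu_sP=\mu_{s+1}$, the $\Psi$ terms telescope. With Lemma 3.3(a) we obtain, for $m\le n$,
$$\sum_{s<m}\sum_j(P^s_{xj})^2e_j^{n-1-s}\lesssim u\,\mathbb E\Psi_{\mu_m}(X^{n-m})+u\sum_{s<m}\mu_s\beta.\tag{4.1}$$
For $m=n$ the right-hand side is $\lesssim u$. The initial rounding contributes $O(u^2)$. Now (3.3) gives the first bound.

*Tail bound.* Let $\tau$ be the first $k$ with $\|E^k\|_\infty\ge t$. For a constant $\Lambda$ to be chosen and $|\theta|\le c/(\Lambda u)$, put
$$\Theta_k=\theta\,\mu_{n-k}E^k+\Lambda\theta^2u\,\Psi_{\mu_{n-k}}(X^k).$$
Work on $\{\tau>k\}$ and write $\mu=\mu_{n-k-1}$. All possible values of $X^k$ and $X^{k+1}$ are then $O(1)$. So $\Theta_{k+1}$ is $2|\theta|\mu_i$-Lipschitz in $X_i^{k+1}$.

Given $\zeta^k$, reveal the final roundings one at a time. The resulting martingale increments of $\Theta_{k+1}$ are bounded by $1$. By Lemma 3.3(a), their conditional variances are $\lesssim\theta^2\mu_i^2uw_i$. To these increments we apply $e^y\le1+y+y^2$.

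By (2.2), the mean of $\Theta_{k+1}$ given $\zeta^k$ is $2|\theta|\mu_i$-Lipschitz in $\zeta_i^k$. To this mean we apply the bounded differences inequality in the variables $\omega_l$, using (H2) and $\delta_i^2\lesssim uw_i$. Together these steps give
$$\mathbb E_k\exp(\Theta_{k+1}-\mathbb E_k\Theta_{k+1})\le\exp\Big(C_2\theta^2u\sum_i\mu_i^2w_i\Big),\tag{4.2}$$
with $C_2$ independent of $\Lambda$.

Take $\Lambda=2C_2$. Lemma 3.3(c) then gives $\mathbb E_ke^{\Theta_{k+1}}\le\exp(\Theta_k+C\theta^2u\,\mu\beta)$. Put $H^{n,m}=E^n-P^mE^{n-m}$. Since $\Theta_n=\theta E_x^n$, iteration shows that on $\{\tau>n-m\}$
$$\mathbb E_{n-m}\big[e^{\theta H_x^{n,m}};\,\tau\ge n\big]\le\exp\Big(C\theta^2u\Big[\Psi_{\mu_m}(X^{n-m})+\sum_{s<m}\mu_s\beta\Big]\Big).\tag{4.3}$$

Take $m=n$ and $\theta=\pm c't/u$ with $c'$ small, and recall that $\|E^0\|_\infty\lesssim u$. Markov's inequality gives $\mathbb P(\tau=n,\ |E_x^n|\ge t)\le Ce^{-ct^2/u}$. The same bound is trivial for $n=0$. Summing over $x$ and $n$ finishes the proof. ∎

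### 4.2 The $L^2$ error for the heat equation

*Proof of Theorem 4.1(a).* By (3.3) and Lemma 2.2(b),
$$\max_{n,x}\mathbb E|E_x^n|^2\lesssim a(1/h)\max_{n,j}e_j^n.\tag{4.4}$$
By (2.1), (3.2) and Lemma 2.2(a), $e_j^n\lesssim u^2(1+\max_{n,x}\mathbb E|E_x^n|^2)$. If $u^2a(1/h)$ is small, the last term is absorbed in the left-hand side of (4.4). ∎

*Proof of Theorem 4.1(b).* By Lemmas 3.2 and 2.2(e), Theorem 4.2 applies with $M_0\asymp1$. Its moment bound gives $e_j^n\lesssim u^2$. So (4.4) settles the cases $h\ge u$ and $d=3$. For $d=1$ and $h<u$, the claim is $\sigma^2\lesssim u$, which is the first bound of Theorem 4.2.

It remains to treat $d=2$ and $h<u$. Put $m=\lceil u/h\rceil$ and
$$W=\max_{n\le N}\ h^2\sum_j\sum_{s<m}q_s(j)e_j^{n-1-s}.$$
We show that $W\lesssim u^2$, and that this forces the average local variance to be small.

*Step 1: average local variance.* For nodes at least $C_1\sqrt m$ from the boundary, Lemma 2.2(c) gives $q_s(j)\gtrsim1/(1+s)$ for $s<m$. Sum the expression defining $W$ over $2m$ consecutive values of $n$. This shows that, over a block of $m$ consecutive times, the sum of $h^2e_j^k$ over these nodes is $\lesssim mW/\log m$.

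The remaining nodes form a fraction $\lesssim h\sqrt m\lesssim\sqrt h$ of the grid, and there we use $e_j^k\lesssim u^2$. Hence, for $n\le N$ and $l\ge1$,
$$\sum_{lm\le s<(l+1)m}h^2\sum_je_j^{n-1-s}\lesssim m\bar e,\qquad\bar e:=\frac W{\log m}+u^2\sqrt h.\tag{4.5}$$
The condition $l\ge1$ ensures that only values of $n$ up to $N$ were used.

*Step 2: fluctuations on the scale $\sqrt m$.* Lemma 2.2(b) gives $q_s(j)-q_{s+m}(j)\lesssim m(1+s)^{-2}$. By (3.3) with $B=G^{2s}(I-G^{2m})$, and by (4.5),
$$\mathbb E\big[\|E^n\|_{L^2}^2-\|G^mE^n\|_{L^2}^2\big]\lesssim W+\sum_{l\ge1}\frac m{(lm)^2}\,m\bar e\lesssim W+u^2.\tag{4.6}$$

*Step 3: closing the estimate.* Let $m'\le m$, and let $\operatorname{Var}_x$ denote variance under row $x$ of $P^{m'}$. The column sums of $G^{m'}$ are at most one, by symmetry. So if $y$ vanishes on the boundary,
$$h^2\sum_x\operatorname{Var}_x(y)\le\|y\|_{L^2}^2-\|G^my\|_{L^2}^2 .$$
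Write $X^k=U^0+(U^k-U^0)+E^k$. By Lemma 2.2(e), (b) and (d), the first two terms contribute $\lesssim mh^2\lesssim u^2$. The third is covered by (4.6). Therefore
$$h^2\sum_x\mathbb E\operatorname{Var}_x(X^k)\lesssim W+u^2 .$$
By (3.4), the Cauchy–Schwarz inequality and the moment bound, $\mathbb E\Psi_{\mu_{m'}}(X^k)\lesssim(\mathbb E\operatorname{Var}_xX^k)^{1/2}$.

Now average (4.1) over $x$, with window length $m'=\min(m,n)$. The forcing term is $\lesssim um\Delta t\lesssim u^2$, and so is the contribution of the initial rounding. We obtain
$$W\lesssim u^2+u(W+u^2)^{1/2},$$
and hence $W\lesssim u^2$.

Finally, (3.3), (4.5) and Lemma 2.2(b) give
$$\sigma^2\lesssim W+\sum_{l\ge1}\frac{e^{-clmh^2}}{lm}\,m\bar e\lesssim u^2+\bar e\log(1/h)\lesssim u^2\,\frac{\log(1/h)}{\log m}.$$
Since $\log m\asymp a(u/h)$, this is the claim. ∎

### 4.3 The infinity norm in one dimension

**Theorem 4.3.** Let $d=1$, fix $T$, and let the method be positive. If $\log(1/h)\le u^{-1/3}$, then
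$$\max_{n\le N}\mathbb E[\|E^n\|_\infty^2]^{1/2}\lesssim M\min(uh^{-1/2},u^{1/2}).$$

This order is sharp, by Theorem 4.1(c).

*Proof.* Put $\ell=\log(1/(uh))$ and $t=C_3\sqrt{u\ell}$. Then $t\lesssim u^{1/3}$ and $t\ell\lesssim1$. Let $\Omega=\{\tau>N\}$, with $\tau$ as in the proof of Theorem 4.2. For large $C_3$ we have $\mathbb P(\Omega^c)\le hu^4$. The fourth moment bound then gives $\mathbb E[\|E^n\|_\infty^2;\Omega^c]\lesssim u^2$.

Write $\rho=h\sqrt m$, so that $\rho\lesssim1$ for $m\le N$. Lemma 2.2(d) gives $|U_j^k-U_x^k|\lesssim(h|j-x|)^{1/2}$. With Lemma 2.2(e), the bracket in (4.3) is therefore $\lesssim t+\rho^{1/2}$.

We may also repeat the proof of (4.2) without the $\Psi$ term, bounding every variance by $Cu^2$ and using $\sum_{s<m}q_s(x)\lesssim\sqrt m$. The two estimates give, for $|\theta|\le c/u$,
$$\mathbb E[e^{\theta H_x^{n,m}};\Omega]\le e^{C\theta^2V_m},\qquad V_m=\min\big(u^2\sqrt m,\ u(t+\rho^{1/2})\big).$$
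Consequently, for $p\ge2$,
$$\mathbb E[|H_x^{n,m}|^p;\Omega]^{1/p}\lesssim\sqrt{pV_m}+pu.\tag{4.7}$$

With $m_l=2^lm_0$, decompose
$$E^n=H^{n,m_0}+\sum_{l\ge0,\ m_l<n}G^{m_l}H^{n-m_l,m_l}+G^nE^0 .$$
A window that would extend before time $0$ is shortened, which preserves (4.7). The last term is $O(u)$.

Jensen's inequality and $G^m_{xj}\lesssim m^{-1/2}$ give $\|G^my\|_\infty^8\lesssim m^{-1/2}\sum_j|y_j|^8$. By (4.7) with $p=8$, the term with $m=m_l$ has root mean square infinity norm $\lesssim\rho^{-1/8}V_m^{1/2}$ on $\Omega$.

If $h\ge u$, take $m_0=1$. The first term is $O(u)$ on $\Omega$. The others sum to $\lesssim uh^{-1/2}\sum_l\rho^{3/8}\lesssim uh^{-1/2}$.

If $h<u$, take $m_0=\lceil t^4/h^2\rceil$. By (4.7) with $p=\ell$, the first term is $\lesssim K^{1/\ell}\sqrt{\ell ut}\lesssim\sqrt u$. The others have $\rho^{1/2}\ge t$, and they sum to $\lesssim\sqrt u\sum_l\rho^{1/8}\lesssim\sqrt u$. ∎

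## 5 Lower bounds

### 5.1 A lower bound for every stable method

Differences of floating-point numbers in $[1,\infty)$ are even multiples of $u$. If the exact difference between two nearby nodes is an odd multiple of $u$, the error must therefore fluctuate between them. Such fluctuations require local variance, which then accumulates.

*Proof of Theorem 4.1(c).* Fix a smooth function $0\le\chi\le1$ that equals $1$ on $[\frac14,\frac34]^d$ and is supported in $[\frac18,\frac78]^d$. Let $r=\lceil4u/h\rceil$. Choose $\vartheta\in[\frac13,1]$ so that $\vartheta rh/4$ is an odd multiple of $u$. Take
$$\mathfrak u_0(x)=\tfrac32+\tfrac14\vartheta\,x_1\chi(x),\qquad f=-h^{-2}LU^0\ \text{ at the nodes}.$$
Then $U^n=U^0$ for all $n$, and $M\lesssim1$.

Let $ih\in[\frac14,\frac12]^d$ and $j=i+r\mathbf e_1$. If $|E_i^n|$ and $|E_j^n|$ are at most $\frac12$, then $X_i^n,X_j^n\in2u\mathbb Z$, so $|E_j^n-E_i^n|\ge u$. In all cases,
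$$(E_j^n-E_i^n)^2+u^2\big((E_i^n)^2+(E_j^n)^2\big)\ge u^2/4.\tag{5.1}$$

Put $Y^n=\chi E^n$, $N_0=\lfloor N/2\rfloor$, and $\Pi_r=\min(I,r^2h^2A)$, defined by functional calculus. Define
$$\mathcal D_r=\frac{h^d}{N_0}\sum_{n=0}^{N_0-1}\mathbb E\langle\Pi_rY^n,Y^n\rangle,\qquad\mathcal N=\frac{h^d}{N_0}\sum_{n=-1}^{N_0-2}\sum_j\chi_j^2e_j^n .$$
Extend a vector $y$ by zero outside the interior, and split it into the spectral parts on which $r^2h^2A$ is below and above $1$. This shows that $\sum_i(y_{i+r\mathbf e_1}-y_i)^2\lesssim\langle\Pi_ry,y\rangle$. So (5.1) gives
$$u^2\lesssim\mathcal D_r+u^2\sigma^2.\tag{5.2}$$

We claim that, for every integer $r\ge1$,
$$\mathcal D_r\lesssim a(r)\mathcal N+r^2h^2\sigma^2.\tag{5.3}$$
Write $[\chi,G]=\chi G-G\chi$. Then $Y^n=Y_1^n+Y_2^n$, where
$$Y_1^n=\sum_{s\le n}G^s\chi\xi^{n-1-s},\qquad Y_2^n=\sum_{s<n}G^s[\chi,G]E^{n-1-s}.$$
By Lemma 2.2(b),
$$\sum_s(\Pi_rG^{2s})_{jj}\lesssim\sum_s(1+s)^{-d/2}\min\Big(1,\frac{r^2}{1+s}\Big)\lesssim a(r).$$
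With (3.3), the contribution of $Y_1$ to $\mathcal D_r$ is $\lesssim a(r)\mathcal N$.

For $Y_2$, note that
$$\langle[\chi,A]y,z\rangle=h^{-2}\sum_jy_j\sum_{i\sim j}(\chi_j-\chi_i)\big((z_i-z_j)+z_j\big).$$
Since $\chi$ is smooth, this is $\lesssim\|y\|_2\|A^{1/2}z\|_2$ in absolute value. As $S$ is rational, $[\chi,G]$ is a finite sum of terms $R_1\,\Delta t[\chi,A]\,R_2$, where $R_1,R_2$ are bounded functions of $\Delta tA$. Hence $\|A^{-1/2}[\chi,G]\|_2\lesssim\Delta t$.

For each eigenvalue $\lambda_k$ of $A$, stability gives $\lambda_k\sum_s|S(-\Delta t\lambda_k)|^s\lesssim1/\Delta t$. Young's convolution inequality, applied mode by mode, now gives
$$\sum_{n<N_0}\|A^{1/2}Y_2^n\|_2^2\lesssim\sum_{n<N_0}\|E^n\|_2^2 .$$
Since $\Pi_r$ is dominated by $r^2h^2A$, this proves (5.3).

Next write $\xi=\eta+\zeta$, where $\eta$ is the final rounding error and $\eta^{-1}=\xi^{-1}$. Correspondingly, $\mathcal N=\mathcal N_\eta+\mathcal N_\zeta$. The $\eta_j^n$ are uncorrelated with each other and with all the $\zeta$'s. So
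$$\mathbb E\|E^n\|_2^2\ge\sum_{s,j}q_s(j)\,\mathbb E(\eta_j^{n-1-s})^2 .$$
On the support of $\chi$, Lemma 2.2(c) gives $\sum_{s<N_0}q_s(j)\gtrsim a(K)$. Summing over $n\le N$, we find
$$\sigma^2\gtrsim a(K)\,\mathcal N_\eta.\tag{5.4}$$

In implementation (I), $\mathcal N_\zeta=0$. In (II), (3.2) and the smoothness of $U^0$ and $\chi$ give $\mathcal N_\zeta\lesssim u^2(h^2+\mathcal D_1+h^2\sigma^2)$. By (5.3) with $r=1$, and since $u$ is small, $\mathcal N\lesssim\mathcal N_\eta+u^2h^2(1+\sigma^2)$.

Combine this with (5.2)–(5.4), using $u\le rh\le1$ and $a(r)\le r$:
$$u^2\lesssim\Big(\frac{a(r)}{a(K)}+r^2h^2\Big)\sigma^2+u^2h .$$
The last term is absorbed for small $h$. Finally, $r^2h^2\lesssim a(r)/a(K)$ in each dimension, and $a(r)\asymp a(u/h)$. ∎

### 5.2 Positivity cannot be dropped

**Theorem 5.1.** There are an explicit RK method and a value of $\lambda$ at which it is stable, with the following property. Let $d=1$, fix $T$, and use implementation (I) with $f=0$ and $\mathfrak u_0=\frac32+u\chi$. For all small $h$ with $u^2h^{-1}\log(1/h)\le c$,
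$$\sigma\gtrsim uh^{-1/2}.$$

For $h\asymp u^2\log(1/u)$, this error is at least of order $(\log(1/u))^{-1/2}$, which is far larger than $u^{1/2}$.

*Proof.* Let $m$ be a large fixed power of two. The Rudin–Shapiro signs $\epsilon_1,\dots,\epsilon_m$ satisfy $|\sum_k\epsilon_ke^{ik\theta}|\le\sqrt{2m}$ for all $\theta$ [17]. Put
$$\rho(\theta)=\frac12+\frac1{8\sqrt m}\sum_{k=1}^m\epsilon_k\cos3k\theta\in\Big(\frac14,\frac34\Big),\qquad\lambda=\frac{\rho(0)}2 .$$
Define a polynomial $S$ by
$$S\big(-2\lambda(1-\cos\theta)\big)=1-(1-\cos\theta)\rho(\theta).$$
Then $S(z)=1+z+O(z^2)$, so $S$ is the stability function of an explicit RK method. Also $|S|<1$ on $[-4\lambda,0)$.

Away from the boundary $P_{ij}=p_{i-j}$, where the $p_j$ are the Fourier coefficients of the right-hand side. They vanish for $|j|>3m+1$, and
$$\frac1{32\sqrt m}\le|p_j|\le\frac1{16\sqrt m}\qquad(2\le|j|\le3m+1).\tag{5.5}$$

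First consider the fixed-point process $\tilde X^n$, in which SR rounds to $2u\mathbb Z$. Measure values in units of $2u$. Let $y^0=U^0$ and $y^n=P\tilde X^{n-1}$ be the values before rounding. The variance of rounding $y$ is $v(y)=\{y\}(1-\{y\})$, where $\{y\}$ is the fractional part.

Place $J\asymp K/m$ consecutive blocks of $m$ nodes in $[K/4,3K/4]$. Set $\delta=10^{-7}$, and call a block $B$ *good* at time $n$ if $\sum_{j\in B}v(y_j^n)\ge\delta m$. All blocks are good at time $0$, because $y^0$ is a half-integer there. Appendix B proves that, for large $m$ and $K$, each block is good with probability at least $\frac12$ at each time $n\le N$.

Return to the original units and let $\tilde E^n=\tilde X^n-U^n$. The local errors are uncorrelated, so Lemma 2.2(c) gives
$$\mathbb E\|\tilde E^N\|_{L^2}^2\gtrsim u^2\sum_{s\le cK^2}(1+s)^{-1/2}\gtrsim u^2K .$$

Each component of $\tilde E^n$, and of $y^n-U^n$, is a sum of bounded martingale differences. By Lemma 2.2(b), the squares of their bounds sum to $O(u^2K)$. Azuma's inequality gives $\mathbb E\|\tilde E^N\|_{L^2}^4\lesssim(u^2K)^2$.

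Also $\|U^n-\frac32\|_\infty\le u\sqrt K\le\frac14$. By Azuma's inequality again, some $y_j^n$ with $n\le N$ leaves $[1,2]$ with probability at most $CK^3e^{-c/(u^2K)}$. This is as small as we wish under the hypothesis. Outside this event, the fixed-point and floating-point computations coincide. The Cauchy–Schwarz inequality now gives $\sigma^2\gtrsim u^2K$. ∎

## 6 Conclusions

For positive RK methods, the SR error in the heat equation has exact worst-case order $u\,(a(1/h)/a(u/h))^{1/2}$. The rates of [7] are sharp until the mesh size reaches the unit roundoff. Beyond that point the error stops growing in 1D and decreases in 2D. No other stable RK method does better, and some do much worse. Theorem 4.2 uses no structure beyond averaging, so it also applies to monotone linear schemes with variable coefficients, convection or unstructured meshes, whenever (H1)–(H3) hold.

Several questions remain open here:

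- We have not determined the sharp infinity norm order in 2D and 3D, nor removed the restriction on $h$ in Theorem 4.3.
- For a given non-positive method with $h<u$ and $d\le2$, we have only the two bounds in Theorem 4.1(a) and (c).
- Rounding errors inside implicit solvers are not covered, nor is SR with a limited number of random bits.

## References

1. T. C. Aysal, M. J. Coates, M. G. Rabbat, Distributed average consensus with dithered quantization, *IEEE Trans. Signal Process.* 56 (2008).
2. M. F. Barad, A wider state, not wider arithmetic, for single-precision time integration, arXiv:2611.05365.
3. R. Carli, F. Fagnani, P. Frasca, S. Zampieri, Gossip consensus algorithms via quantized communication, arXiv:0907.0748.
4. M. P. Connolly, N. J. Higham, T. Mary, Stochastic rounding and its probabilistic backward error analysis, *SIAM J. Sci. Comput.* 43 (2021).
5. J. T. Cox, D. Griffeath, Diffusive clustering in the two dimensional voter model, *Ann. Probab.* 14 (1986).
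6. M. Croci, M. Fasi, N. J. Higham, T. Mary, M. Mikaitis, Stochastic rounding: implementation, error analysis and applications, *R. Soc. Open Sci.* 9 (2022).
7. M. Croci, M. B. Giles, Effects of round-to-nearest and stochastic rounding in the numerical solution of the heat equation in low precision, *IMA J. Numer. Anal.* 43 (2023); arXiv:2010.16225.
8. P. de Oliveira Castro, E.-M. El Arar, E. Petit, D. Sohier, Error analysis of sum-product algorithms under stochastic rounding, arXiv:2411.13601.
9. R. Durrett, Oriented percolation in two dimensions, *Ann. Probab.* 12 (1984).
10. E.-M. El Arar, M. Fasi, S.-I. Filip, M. Mikaitis, What is new in stochastic rounding: a survey on theory, hardware, and applications, arXiv:2603.06060.
11. E.-M. El Arar, D. Sohier, P. de Oliveira Castro, E. Petit, Stochastic rounding variance and probabilistic bounds: a new approach, arXiv:2207.10321.
12. R. Holley, T. M. Liggett, Ergodic theorems for weakly interacting infinite systems and the voter model, *Ann. Probab.* 3 (1975).
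13. B. Jourdain, G. Pagès, Quantization and martingale couplings, *ALEA* 19 (2022).
14. H. Li, S. De, Z. Xu, C. Studer, H. Samet, T. Goldstein, Training quantized nets: a deeper understanding, *NeurIPS* (2017).
15. C. McDiarmid, On the method of bounded differences, *Surveys in Combinatorics* (1989).
16. G. Pagès, B. Wilbertz, Intrinsic stationarity for vector quantization: foundation of dual quantization, arXiv:1010.4642.
17. W. Rudin, Some theorems on Fourier coefficients, *Proc. Amer. Math. Soc.* 10 (1959).

## Appendix A. Proof of Lemma 2.2

(a) After odd periodic extension, $R(-\Delta tA)$ is convolution with the Fourier coefficients of the smooth function $R(-4\lambda\sum_l\sin^2(\theta_l/2))$. These are absolutely summable.

(b) The orthonormal eigenvectors of $A$ are $\phi_k(j)=(2h)^{d/2}\prod_l\sin(\pi k_lj_lh)$, for $1\le k_l<K$. The eigenvalues satisfy $\lambda_k\asymp|k|^2$. Put $S_k=S(-\Delta t\lambda_k)$. Stability and $S(z)=1+z+O(z^2)$ give
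$$|S_k|\le e^{-ch^2|k|^2},\qquad1-S_k\lesssim h^2|k|^2,\qquad S_k\ge e^{-Ch^2|k|^2}\ \text{ if }h|k|\le c .$$
The entrywise bounds follow from $\phi_k(j)^2\le(2h)^d$ by comparing sums with Gaussian integrals. The matrix inequality follows from $1-S_k^{2m}\le2m(1-S_k)$.

(c) Suppose that $j$ is $\Delta$ nodes from the boundary and that $n\ge K/\Delta$. For each coordinate $j_l$,
$$\sum_{k=1}^n\sin^2(\pi kj_lh)\ge\frac n2-\frac1{2\sin(\pi\Delta h)}\ge\frac n2-\frac K{4\Delta}\ge\frac n4 .$$
Take $n=\lfloor c_1K/\sqrt{1+s}\rfloor$ with $c_1$ small, and $C_1=2/c_1$. Then $S_k^{2s}\gtrsim1$ whenever all $k_l\le n$. Hence $q_s(j)=\sum_kS_k^{2s}\phi_k(j)^2\gtrsim(hn)^d\gtrsim(1+s)^{-d/2}$.

(d) Since $I-G=\Delta tA\tilde S(-\Delta tA)$,
$$U^n-U^0=(I-G^n)A^{-1}h^{-2}LU^0+\sum_{s<n}G^sb^{n-1-s}.$$
Summation by parts gives $\|A^{-1/2}h^{-2}LU^0\|_{L^2}\lesssim M$. For the second term, $\|A^{1/2}G^s\|_2\lesssim h^{-1}(1+s)^{-1/2}e^{-csh^2}$. This sums over $s$ to $O(h^{-2})$, while $\|b^n\|_{L^2}\lesssim Mh^2$.

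(e) We have $(G^s\mathbf 1)_i\le1$ for all $s$. For $s\ge K^2$ we also have $(G^s\mathbf 1)_i\le(K^dq_s(i))^{1/2}\lesssim e^{-csh^2}$. Summing over $s$ gives the first bound.

The operator $L$ annihilates linear functions and maps $|j|^2$ to $2d$ in the interior. Since $P-I=\tilde S(\lambda L)\lambda L$, the matrix $P$ preserves linear functions, and by (a) it increases $|j|^2$ by at most a constant. Iterating $m$ times gives the second bound. ∎

## Appendix B. Persistence of good blocks

We use the notation of Section 5.2, with values in units of $2u$.

**Step 1: a good block makes its neighbours good.** Condition on $y^n$. Let $B$ be good at time $n$, and let $B'$ be equal or adjacent to $B$. Put
$$\Gamma=\sum_{i\in B'}v\big((P\tilde X^n)_i\big).$$

Fix $i\in B'$. By (5.5), for large $m$ we can choose a set of nodes $j\in B$ with $|j-i|\ge2$ such that
$$s^2:=\sum_jp_{i-j}^2\,v(y_j^n)\in\Big[\frac\delta{2048},\frac\delta{1024}\Big].$$
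Let $Z=\sum_jp_{i-j}\tilde X_j^n$, summed over this set, and let $Y$ be the difference of two independent copies of $Z$. Then $\mathbb EY^2=2s^2$ and
$$\mathbb EY^4\le12s^4+\frac{2s^2}{256m}\le13s^4 .$$
For $0<t\le\frac12$ we have $\operatorname{dist}(Y,\mathbb Z)\ge Y^2/t-Y^4/t^3$. Taking $t=4s$ gives $\mathbb E\operatorname{dist}(Y,\mathbb Z)\ge s/4$.

By the triangle inequality, $\mathbb E\operatorname{dist}(z+Z,\mathbb Z)\ge s/8$ for every real $z$. Since $v\ge\frac12\operatorname{dist}(\cdot,\mathbb Z)$, conditioning on the other nodes gives $\mathbb Ev((P\tilde X^n)_i)\ge s/16\ge3\delta$. Thus $\mathbb E\Gamma\ge3\delta m$. As $\Gamma\le m/4$, we get $\mathbb P(\Gamma\ge2\delta m)\ge4\delta$.

The variable $\Gamma$ depends on at most $8m$ independent roundings. The function $v$ is $1$-Lipschitz, and convolution with $p$ is an $\ell^2$ contraction. So changing $k$ roundings changes $\Gamma$ by at most $\sqrt{mk}$. The events $\{\Gamma\ge2\delta m\}$ and $\{\Gamma<\delta m\}$ are therefore at Hamming distance at least $\delta^2m$. The bounded differences inequality, applied to the distance from the first event, gives
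$$\mathbb P(\Gamma<\delta m)\le\gamma:=(4\delta)^{-1}e^{-\delta^4m/16}.$$
We can make $\gamma$ arbitrarily small by taking $m$ large.

**Step 2: a contour argument.** We follow the method of oriented percolation [9]. Identify block $x\in\{1,\dots,J\}$ at time $n$ with a unit square $(x,n)$, with time increasing upwards. Call the square *faulty* if it is not good although one of the squares $(x',n-1)$ with $|x'-x|\le1$ is good.

Blocks at distance at least $8$ depend on disjoint roundings. By Step 1 and successive conditioning, any $k$ given squares are all faulty with probability at most $\gamma^{k/8}$.

Suppose that $(x,n)$ is not good. Let $\mathcal C$ be the smallest set that contains $(x,n)$ and, with each non-faulty square, contains its lower neighbours in the strip, including the diagonal ones. No square of $\mathcal C$ is good, so $\mathcal C$ does not reach time $0$. The set $\mathcal C$ is edge-connected, so its outer boundary is a simple closed curve, which we orient anticlockwise.

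If this curve does not touch both walls of the strip, let $\mathcal L$ be the whole curve. It then contains the top side of $(x,n)$. Otherwise, let $\mathcal L$ be an arc of it that runs from the left wall to the right wall and meets the walls only at its ends. This arc has length at least $J$.

Let $k_0$ be the number of faulty squares of $\mathcal C$ with a side in $\mathcal L$. We count the edges of $\mathcal L$.

- Every bottom side belongs to a faulty square, so there are at most $k_0$ of them.
- The net horizontal displacement along $\mathcal L$ is nonnegative, so there are at most $k_0$ top sides.
- A vertical side off the walls belongs to a faulty square, or else meets a top side at its lower end. There are at most $4k_0$ such sides.
- Sides on a wall occur only in the closed case, and all have the same direction. They are balanced by vertical sides off the walls, so there are at most $4k_0$ of them.

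Thus a curve $\mathcal L$ of length $k$ has at least $k/10$ faulty squares along its left. There are at most $3^k$ closed curves and at most $(n+1)3^k$ arcs of length $k$. For each, there are at most $2^k$ choices of the faulty squares. Hence
$$\mathbb P\big((x,n)\text{ is not good}\big)\le\sum_{k\ge4}6^k\gamma^{k/80}+(N+1)\sum_{k\ge J}6^k\gamma^{k/80}.$$
Fix $m$ so large that the first sum is at most $\frac14$. Since $N\lesssim K^2$ and $J\asymp K/m$, the second term is also at most $\frac14$ for large $K$. ∎
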